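\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\cyc}{\chi_{\mathrm{cyc}}}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sel}{Sel}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheoremstyle{para}{9pt}{4pt}{}{}{\bfseries}{}{.5em}{\thmnumber{#2.}\thmnote{ #3.}}
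\theoremstyle{para}
\newtheorem{pp}[thm]{}

\begin{document}

\title[A short proof of $p$-parity for curves with a $p$-isogeny]{A short proof of the
$p$-parity conjecture for elliptic curves with a $p$-isogeny}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If an elliptic curve over a number field has a rational isogeny of prime degree $p$, then its
global root number gives the parity of its $p^\infty$-Selmer rank. T. and V. Dokchitser proved
this for $p \le 3$, and \v{C}esnavi\v{c}ius completed the proof for $p > 3$ by verifying a formula
of theirs for the local root number, one Kodaira type at a time. We prove this formula for every
$p > 3$ by a short argument. At a place above $p$ it comes from taking integer parts in a single
identity between valuations, which holds for all reduction types. Finite flat group schemes,
Dieudonn\'e modules, and the results of Coates, Fukaya, Kato, and Sujatha are not needed.
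\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over a number field $K$. The sign in the conjectural functional
equation of its $L$-function is the \emph{global root number}
\[ w(E/K) = \prod_{v} w(E/K_v) \in \{\pm 1\}, \]
whose factors, the \emph{local root numbers}, are defined unconditionally (see \cite{Roh94}).
By the conjecture of Birch and Swinnerton-Dyer, this sign should be $(-1)^{\rk E(K)}$. For a prime
$p$, let $\rk_p(E/K)$ be the $\bZ_p$-corank of $\varinjlim \Sel_{p^n}(E/K)$. It agrees with
$\rk E(K)$ when the $p$-primary part of the Shafarevich--Tate group is finite, so one expects

\begin{conj}[$p$-parity conjecture]\label{pparity}
$(-1)^{\rk_p(E/K)} = w(E/K)$.
\end{conj}

We are concerned with curves that have a \emph{$p$-isogeny}, that is, an isogeny of degree $p$
defined over $K$. The two smallest primes were the first to be settled.

\begin{thm}[T. and V. Dokchitser, {\cite[Corollary 5.8]{DD11}}]\label{small}
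If $p \in \{2, 3\}$ and $E/K$ has a $p$-isogeny, then Conjecture \ref{pparity} is true for $E/K$
and $p$.
\end{thm}

By treating all $p > 3$, \v{C}esnavi\v{c}ius then obtained

\begin{thm}[{\cite[Theorem 1.4]{Ces16}}]\label{global}
If $p$ is any prime and $E/K$ has a $p$-isogeny, then Conjecture \ref{pparity} is true for $E/K$
and $p$.
\end{thm}

Our purpose is to give a simpler proof of Theorem \ref{global}. As in \cite{Ces16}, the cases
$p \le 3$ are quoted from Theorem \ref{small}, to which we add nothing. For $p > 3$ we assume no
previously known case of the theorem or of the local formula behind it.

\bigskip
\noindent{\large\itshape The strategy of proof}

\begin{pp}[The setup]\label{setup}
Let $F$ be a local field of characteristic $0$, let $G_F = \Gal(\ov F/F)$, and let $p$ be odd. For
a character $\theta\colon G_F \to \bF_p^\times$, let $F_\theta$ be the fixed field of
$\ker\theta$, and use the reciprocity map $\Art_F$ to define
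\[ (\theta, -1)_F = \theta(\Art_F(-1)) \in \{\pm 1\}. \]
This symbol is multiplicative in $\theta$, and it equals $1$ exactly when $-1$ is a norm from
$F_\theta$. To a $p$-isogeny $\phi\colon E \to E'$ over $F$ we attach the character
$\psi\colon G_F \to \bF_p^\times$ of its kernel $E[\phi]$ and the sign
\[ \sigma_{\phi_F} = (-1)^{\ord_p(\#\coker\phi_F/\#\ker\phi_F)}, \qquad \text{where }
\phi_F\colon E(F) \to E'(F). \]
The following formula was conjectured in \cite[Conjecture 5.3]{DD11}, and its last cases were
proved in \cite{Ces16}.
\end{pp}

\begin{thm}[\S\ref{arch}, \S\ref{away}, and \S\ref{end}]\label{local}
If $p > 3$, then $w(E/F) = (\psi, -1)_F \cdot \sigma_{\phi_F}$.
\end{thm}

\begin{pp}[Theorem \ref{local} implies Theorem \ref{global}]
By Theorem \ref{small} we may take $p > 3$. For a $p$-isogeny $\phi$ over the number field $K$,
Cassels' formula \cite[Theorem 5.2]{DD11} states that
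$(-1)^{\rk_p(E/K)} = \prod_v \sigma_{\phi_{K_v}}$. Artin reciprocity gives
$\prod_v (\psi, -1)_{K_v} = 1$. It remains to multiply the equalities of Theorem \ref{local} over
all the completions $F = K_v$.
\end{pp}

\begin{pp}[The main identity]
The difficulty in Theorem \ref{local} is at the fields $F$ whose residue field has $p^f$ elements.
A rescaling $(x, y) = (u^2X, u^3Y)$ with $u \in \ov F$ makes a minimal short Weierstrass equation
of $E$ semistable. Let $r \in [0, 1)$ be the valuation of $u$, and let $r'$ be its analogue for
$E'$. Apart from a sign that occurs on both sides for split multiplicative reduction, the terms of
the formula are
\[ w(E/F) = (-1)^{f\lfloor pr\rfloor}, \qquad \sigma_{\phi_F} = (-1)^{fm}, \qquad
(\psi, -1)_F = (-1)^{fn}. \]
Here $m \in \bZ$ measures the pullback of a minimal differential, and $n \in \bZ$ is $p - 1$ times
the valuation of $x/y$ at a generator of $E[\phi]$. (We first replace $\phi$ by its dual, if
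necessary, so that the kernel lies in the formal group of the rescaled equation.) Up to a unit,
the linear coefficient of $\phi$ on that formal group is the product of its nonzero roots. On
valuations this says that
\begin{equation}\label{idea}
pr = (m - n) + r'.
\end{equation}
Since $0 \le r' < 1$, we get $\lfloor pr \rfloor = m - n$, and the formula follows.
\end{pp}

\begin{pp}[Earlier work]
T. and V. Dokchitser \cite{DD08} proved Theorem \ref{local} except for additive reduction in
residue characteristic $p$. Coates, Fukaya, Kato, and Sujatha \cite[Theorem 2.7]{CFKS10}, who
rely on Breuil's classification of finite flat group schemes and also treat abelian varieties,
covered the curves that are potentially ordinary or become semistable over an abelian extension.
In \cite{Ces16}, quadratic twists and a theorem of Coates on discriminants \cite{Coa91} reduce all
the Kodaira types other than III and III$^*$ to the semistable case. Those two types are handled
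with the Oort--Tate classification, Dieudonn\'e theory, and further results of \cite{CFKS10}.

The closest precursor of our argument is \cite[\S6]{DD08}, where the linear coefficient of $\phi$
is compared with a point of its kernel for semistable $E$, that is, for $r = r' = 0$. Reading the
action of inertia from the valuation of such a point is the method of Serre \cite[\S1]{Ser72},
which Kraus \cite{Kra97} applied to additive reduction. The effect of rescaling on the linear
coefficient appears in \cite[\S4]{Ces16} and \cite[\S3]{GK17}, and the description of $r$ in
\eqref{rdef} is in the spirit of \cite{DD13}. What we add is the identity \eqref{idea} and the
observation that its integer part is Rohrlich's exponent for the root number. This takes the place
of \cite[\S\S3--5]{Ces16} and of the appeal to \cite{CFKS10}.
\end{pp}

\begin{pp}[The contents of the paper]
Section \ref{S2} states the standard formulas for root numbers and for $\sigma_{\phi_F}$, and
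disposes of the places not above $p$. Section \ref{S3} treats the places above $p$.
\end{pp}

\begin{pp}[Conventions]
The rest of the paper is local, and we write $K$ for the field $F$ of \S\ref{setup}. We fix
$p > 3$ and a $p$-isogeny $\phi\colon E \to E'$ over $K$, and we must show that
\begin{equation}\label{main}
w(E/K) = (\psi, -1)_K \cdot \sigma_{\phi_K}.
\end{equation}
For nonarchimedean $K$, the size of the residue field is $q$, the valuation $v$ on $\ov K$ is
normalized by $v(K^\times) = \bZ$, and $\fm = \{z \in \ov K : v(z) > 0\}$. Since $-1$ is a unit,
$\Art_K(-1)$ lifts to an element $\iota$ of the inertia group $I_K$; thus
$(\theta, -1)_K = \theta(\iota)$. We put $s = -1$ if $E$ has split multiplicative reduction and
$s = 1$ otherwise. Both $s$ and $w(E/K)$ are isogeny invariants. Finally, $\alpha \in K^\times$ is
defined up to a unit by $\phi^*\omega' = \alpha\omega$, where $\omega$ and $\omega'$ are minimal
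differentials on $E$ and $E'$.
\end{pp}

\section{Known cases of the local formula}\label{S2}

The results of this section are known. The proofs follow \cite[\S\S2--4]{DD08} and are included
for completeness.

\begin{thm}[Rohrlich {\cite[Theorem 2]{Roh96}}; for the form of (c), see
{\cite[Theorem 3.1]{DD10}}]\label{RN}
\leavevmode
\begin{enumerate}
\item[(a)] If $K$ is archimedean, then $w(E/K) = -1$.
\item[(b)] If $E$ has potentially multiplicative reduction, so that it is the twist of a Tate
curve by a character $\chi\colon G_K \to \{\pm 1\}$, then $w(E/K) = s\cdot\chi(\iota)$.
\item[(c)] If $E$ has potentially good reduction and minimal discriminant $\Delta$, and the
residue characteristic exceeds $3$, then $w(E/K) = (-1)^{\lfloor q\,v(\Delta)/12\rfloor}$.
\end{enumerate}
\end{thm}

\begin{lemma}\label{sigma}
If $K$ is nonarchimedean, then $\sigma_{\phi_K} = s\cdot(-1)^{v(\alpha)\ord_p q}$.
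\end{lemma}

\begin{proof}
Let $c$ and $c'$ be the Tamagawa numbers of $E$ and $E'$. By \cite[Lemma 3.8]{Sch96},
\[ \frac{\#\coker\phi_K}{\#\ker\phi_K} = q^{v(\alpha)}\cdot\frac{c'}{c}. \]
If $s = 1$, then $c, c' \le 4 < p$ \cite[Corollary IV.9.2]{Sil94}. If $s = -1$, then $c$ and $c'$
are the valuations of the Tate parameters $Q$ and $Q'$. The subgroup $E[\phi]$ of
$\ov K^\times/Q^{\bZ}$ is generated by a $p$th root of $1$ or of $Q$, so $Q' = Q^p$ or
$Q = Q'^p$. Hence $c'/c = p^{\pm 1}$.
\end{proof}

\begin{pp}[The archimedean case]\label{arch}
The group $G_K$ has order at most $2$ and is generated by $\Art_K(-1)$. As $p$ is odd,
$H^1(K, E[\phi]) = 0$, so $\phi_K$ is surjective. Therefore $\sigma_{\phi_K} = -1$ if and only if
$\psi$ is trivial, that is, if and only if $(\psi, -1)_K = 1$. Both sides of \eqref{main} are $-1$.
\end{pp}

\begin{pp}[The case of residue characteristic different from $p$]\label{away}
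Let $\rho$ be the representation of $G_K$ on the Tate module $T_pE$. Its determinant is the
cyclotomic character $\cyc$, which is unramified. We claim that the semisimplification of $\rho$
over $\ov\bQ_p$ is $\chi \oplus \chi^{-1}\cyc$ for a character $\chi$ such that
$w(E/K) = s\cdot\chi(\iota)$.

For potentially multiplicative reduction, take the character of Theorem \ref{RN}(b). For
potentially good reduction, $s = 1$ and the order of $\rho(I_K)$ divides $24$
\cite[\S5.6]{Ser72}. A commutator $g$ in $G_K$ lies in $I_K$, so $\rho(g)^{24} = 1$. It also acts
trivially on $E[\phi]$ and on $E[p]/E[\phi]$, so $\rho(g)$ lies in a pro-$p$ group. Since $p > 3$,
we get $\rho(g) = 1$. Thus $\rho$ has abelian image, and its semisimplification has the stated
shape. Root numbers are multiplicative in short exact sequences of representations of the Weil
group, are unchanged by a twist by $\cyc$, and satisfy $w(\chi)w(\chi^{-1}) = \chi(\iota)$
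\cite[\S\S11--12]{Roh94}; here an embedding $\ov\bQ_p \hookrightarrow \bC$ and an additive
character of $K$ are fixed. This proves the claim.

Both eigenvalues of $\rho(\iota)$ therefore equal $\chi(\iota) \in \{\pm 1\}$. Reducing modulo $p$
gives $\psi(\iota) = \chi(\iota)$, so $w(E/K) = s\cdot(\psi, -1)_K$. By Lemma \ref{sigma},
$\sigma_{\phi_K} = s$, and \eqref{main} follows.
\end{pp}

\section{The case of residue characteristic $p$}\label{S3}

Now $K$ is a finite extension of $\bQ_p$ and $q = p^f$. The reduction type of $E$ is arbitrary.

\begin{pp}[A semistable equation]\label{rescale}
Since $p > 3$, the curve $E$ has a minimal equation $y^2 = x^3 + Ax + B$, unique up to scaling the
variables by a unit. Put
\begin{equation}\label{rdef}
r = \min\left(\frac{v(A)}{4}, \frac{v(B)}{6}\right) \in \frac{1}{12}\bZ.
\end{equation}
Minimality means that $0 \le r < 1$. Choose $u \in \ov K$ with $v(u) = r$. The substitution
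$x = u^2X$, $y = u^3Y$ yields the equation
\begin{equation}\label{ss}
Y^2 = X^3 + u^{-4}A\,X + u^{-6}B.
\end{equation}
Both $u^{-4}A$ and $u^{-6}B$ are integral and at least one is a unit, so either the invariant $c_4$
or the discriminant of \eqref{ss} is a unit. Hence \eqref{ss} is minimal, with good or
multiplicative reduction, over every finite extension of $K(u)$. We do the same for $E'$, mark the
resulting objects with primes, and put $L = K(u, u')$.
\end{pp}

\begin{lemma}\label{root}
$w(E/K) = s\cdot(-1)^{f\lfloor pr\rfloor}$.
\end{lemma}

\begin{proof}
We first check that $w(E/K) = s\cdot(-1)^{\lfloor qr\rfloor}$. If the reduction is potentially
good, then \eqref{ss} has unit discriminant, so $r = v(\Delta)/12$ and this is Theorem
\ref{RN}(c). Otherwise $E$ is the twist of a Tate curve by some $d \in K^\times$ with
$v(d) \in \{0, 1\}$. Then $A/d^2$ and $B/d^3$ are units, so $r = v(d)/2$, and the sign
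$\chi(\iota)$ of Theorem \ref{RN}(b) is the Hilbert symbol
$(d, -1) = (-1)^{v(d)(q - 1)/2} = (-1)^{\lfloor qr\rfloor}$.

Next, $12r \in \bZ$ and $p^2 \equiv 1 \bmod 24$. So $qr - pr \in 2\bZ$ if $f$ is odd, and
$qr - r \in 2\bZ$ if $f$ is even. As $\lfloor r\rfloor = 0$, in both cases
$\lfloor qr\rfloor \equiv f\lfloor pr\rfloor \bmod 2$.
\end{proof}

We will compute Artin symbols with the following variant of \cite[Lemma 12]{DD08}.

\begin{lemma}\label{symbol}
Let $\theta\colon G_K \to \bF_p^\times$ be a character, and let $z \in K_\theta^\times$ satisfy
$g(z)/z \equiv \theta(g) \bmod \fm$ for all $g \in I_K$. Then $n = (p - 1)v(z)$ is an integer and
$(\theta, -1)_K = (-1)^{fn}$.
\end{lemma}

\begin{proof}
The degree $[K_\theta : K]$ divides $p - 1$, so $n \in \bZ$. Let $\varpi$ be a $(p - 1)$st root of
a uniformizer of $K$. The character $\kappa(g) = g(\varpi)/\varpi \bmod \fm$ has values in
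$\bF_p^\times$, and $K_\kappa = K(\varpi)$. Since $z/\varpi^n$ is a unit and inertia acts trivially
on residues, $\theta = \kappa^n$ on $I_K$. Hence $(\theta, -1)_K = (\kappa, -1)_K^n$.

The extension $K(\varpi)/K$ is totally and tamely ramified of degree $p - 1$, so a unit of $K$ is
a norm from it if and only if its residue is a $(p - 1)$st power in $\bF_q$. For $-1$ this happens
if and only if $(q - 1)/(p - 1) = 1 + p + \dots + p^{f - 1}$ is even. Thus
$(\kappa, -1)_K = (-1)^f$.
\end{proof}

\begin{pp}[The formal groups]\label{formal}
Let $\cF$ be the formal group of \eqref{ss} over $\cO_L$, with parameter
\[ T = -X/Y = ut, \qquad \text{where } t = -x/y. \]
The function $t$ is defined over $K$, although $T$ need not be. The map $P \mapsto T(P)$ identifies
the kernel of reduction $E_1 \subset E(\ov K)$ of the equation \eqref{ss} with $\cF(\fm)$
\cite[Proposition VII.2.2]{Sil09}. Because \eqref{ss} is semistable, the reduction of $\cF$ has
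height $1$ or $2$. In particular, $E_1$ contains a point of order $p$. The same applies to $\cF'$
and $E_1'$.

By the N\'eron mapping property over $\cO_L$, the isogeny $\phi$ sends $E_1$ to $E_1'$ and is given
there by a homomorphism $\Phi\colon \cF \to \cF'$ with $\Phi \in \cO_L[[T]]$. We have
$\omega = dx/2y = (1 + \cdots)\,dt$, and likewise for $\omega'$, so
$t'\circ\phi = \alpha t + \cdots$. Consequently,
\begin{equation}\label{linear}
\Phi(T) = \frac{\alpha u'}{u}\,T + \cdots.
\end{equation}
\end{pp}

\begin{lemma}\label{dual}
It suffices to prove \eqref{main} for isogenies with $E[\phi] \subset E_1$.
\end{lemma}

\begin{proof}
Let $\wh\phi\colon E' \to E$ be the dual isogeny, with invariants $\wh\alpha$ and $\wh\psi$. Since
$\alpha\wh\alpha = p$, Lemma \ref{sigma} gives
$\sigma_{\phi_K}\sigma_{\wh\phi_K} = (-1)^{fv(p)}$. Since $E'[\wh\phi] \cong E[p]/E[\phi]$, the
Weil pairing shows that $\psi\wh\psi$ is the mod $p$ cyclotomic character. Lemma \ref{symbol} with
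$z = \zeta_p - 1$, for a primitive $p$th root of unity $\zeta_p$, then gives
$(\psi, -1)_K(\wh\psi, -1)_K = (-1)^{fv(p)}$. As $w(E/K) = w(E'/K)$, the formula \eqref{main} holds
for $\phi$ if and only if it holds for $\wh\phi$.

Take $R \in E_1$ of order $p$. If $\phi(R) = 0$, then $R$ generates $E[\phi]$. If not, then
$\phi(R) \in E_1'$ generates $E'[\wh\phi]$, and we replace $\phi$ by $\wh\phi$.
\end{proof}

\begin{prop}\label{key}
Suppose that $E[\phi] \subset E_1$. Let $P$ generate $E[\phi]$, and put $n = (p - 1)v(t(P))$. Then
\begin{enumerate}
\item[(a)] $n$ is an integer and $(\psi, -1)_K = (-1)^{fn}$;
\item[(b)] $\lfloor pr\rfloor = v(\alpha) - n$.
\end{enumerate}
\end{prop}

\begin{proof}
Multiplication by $a$ on $\cF$ is a series $aT + \cdots$ with integral coefficients, and $T(P)$ is
a nonzero element of $\fm$. Therefore
\begin{equation}\label{ratio}
\frac{t(aP)}{t(P)} = \frac{T(aP)}{T(P)} \equiv a \bmod \fm \qquad \text{for } 1 \le a \le p - 1.
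\end{equation}
Because $t$ is defined over $K$, we have $t(P) \in K_\psi^\times$ and $g(t(P)) = t(\psi(g)P)$ for
$g \in G_K$. By \eqref{ratio}, Lemma \ref{symbol} applies with $z = t(P)$ and gives (a).

The composite of $\Phi$ with the series of $\wh\phi$ is multiplication by $p$ on $\cF$, whose
reduction is nonzero. So the reduction of $\Phi$ is nonzero, and by Weierstrass preparation $\Phi$
is a unit of $\cO_L[[T]]$ times a monic polynomial with all its roots in $\fm$. These roots are the
values of $T$ on $E[\phi] \cap E_1 = E[\phi]$. They are simple: compatibility with invariant
differentials \cite[Corollary IV.4.3]{Sil09} shows that $d\Phi/dT$ is $\alpha u'/u$ times a unit of
$\cO_L[[T]]$. Hence
\[ \Phi(T) = (\text{unit})\cdot T\prod_{a = 1}^{p - 1}\bigl(T - T(aP)\bigr). \]
By \eqref{ratio}, each $T(aP)$ has valuation $v(T(P)) = r + v(t(P))$. Comparing the linear
coefficient with \eqref{linear}, we find that $v(\alpha) + r' - r = (p - 1)r + n$, that is,
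\begin{equation}\label{identity}
pr = (v(\alpha) - n) + r'.
\end{equation}
Since $v(\alpha) - n \in \bZ$ and $0 \le r' < 1$, this proves (b).
\end{proof}

\begin{pp}[End of the proof]\label{end}
By Lemma \ref{dual} we may assume that $E[\phi] \subset E_1$. Lemma \ref{root}, Proposition
\ref{key}, and Lemma \ref{sigma} then give
\[ w(E/K) = s\cdot(-1)^{f\lfloor pr\rfloor} = (-1)^{fn}\cdot s\cdot(-1)^{fv(\alpha)}
= (\psi, -1)_K\cdot\sigma_{\phi_K}. \]
Together with \S\S\ref{arch}--\ref{away}, this proves Theorem \ref{local}, and with it Theorem
\ref{global}. \qed
\end{pp}

\begin{rem}
We have used only the integer part of \eqref{identity}. For potentially good reduction, its
fractional part says that the minimal discriminants satisfy
$v(\Delta') \equiv p\,v(\Delta) \bmod 12$. This congruence is an input in \cite[\S4]{Ces16}, where
it is deduced from the theorem of Coates.
\end{rem}

\begin{thebibliography}{CFKS10}

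\bibitem[\v{C}es16]{Ces16} K. \v{C}esnavi\v{c}ius, \emph{The $p$-parity conjecture for elliptic
curves with a $p$-isogeny}, J. Reine Angew. Math. \textbf{719} (2016), 45--73; arXiv:1207.0431.

\bibitem[Coa91]{Coa91} J. Coates, \emph{Elliptic curves with complex multiplication and Iwasawa
theory}, Bull. London Math. Soc. \textbf{23} (1991), 321--350.

\bibitem[CFKS10]{CFKS10} J. Coates, T. Fukaya, K. Kato, and R. Sujatha, \emph{Root numbers, Selmer
groups, and non-commutative Iwasawa theory}, J. Algebraic Geom. \textbf{19} (2010), 19--97.

\bibitem[DD08]{DD08} T. Dokchitser and V. Dokchitser, \emph{Parity of ranks for elliptic curves
with a cyclic isogeny}, J. Number Theory \textbf{128} (2008), 662--679.

\bibitem[DD10]{DD10} T. Dokchitser and V. Dokchitser, \emph{On the Birch--Swinnerton-Dyer quotients
modulo squares}, Ann. of Math. (2) \textbf{172} (2010), 567--596.

\bibitem[DD11]{DD11} T. Dokchitser and V. Dokchitser, \emph{Root numbers and parity of ranks of
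elliptic curves}, J. Reine Angew. Math. \textbf{658} (2011), 39--64.

\bibitem[DD13]{DD13} T. Dokchitser and V. Dokchitser, \emph{A remark on Tate's algorithm and
Kodaira types}, Acta Arith. \textbf{160} (2013), 95--100.

\bibitem[GK17]{GK17} M. Gealy and Z. Klagsbrun, \emph{On a local invariant of elliptic curves with
a $p$-isogeny}, preprint (2017), arXiv:1703.02148.

\bibitem[Kra97]{Kra97} A. Kraus, \emph{D\'etermination du poids et du conducteur associ\'es aux
repr\'esentations des points de $p$-torsion d'une courbe elliptique}, Dissertationes Math.
\textbf{364} (1997).

\bibitem[Roh94]{Roh94} D. E. Rohrlich, \emph{Elliptic curves and the Weil--Deligne group}, in
Elliptic curves and related topics, CRM Proc. Lecture Notes \textbf{4}, Amer. Math. Soc., 1994,
125--157.

\bibitem[Roh96]{Roh96} D. E. Rohrlich, \emph{Galois theory, elliptic curves, and root numbers},
Compositio Math. \textbf{100} (1996), 311--349.

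\bibitem[Sch96]{Sch96} E. F. Schaefer, \emph{Class groups and Selmer groups}, J. Number Theory
\textbf{56} (1996), 79--114.

\bibitem[Ser72]{Ser72} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des
courbes elliptiques}, Invent. Math. \textbf{15} (1972), 259--331.

\bibitem[Sil94]{Sil94} J. H. Silverman, \emph{Advanced topics in the arithmetic of elliptic
curves}, Graduate Texts in Math. \textbf{151}, Springer, 1994.

\bibitem[Sil09]{Sil09} J. H. Silverman, \emph{The arithmetic of elliptic curves}, 2nd ed., Graduate
Texts in Math. \textbf{106}, Springer, 2009.

\end{thebibliography}

\end{document}
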